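\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{mainthm}{Theorem \ref{thm:duality}}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}

\begin{document}

\title[The Coble duality and B\'ezout's theorem]{The duality of the Coble cubic and the Coble sextic via B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A curve $X$ of genus 2 determines two hypersurfaces in mutually dual projective spaces of dimension 8: the Coble cubic, singular along the Jacobian, and the Coble sextic, the branch divisor of the theta map of $\SU_X(3)$. We give a short proof of the theorem of Ortega and Nguyen that they are projectively dual. The cubic contains a divisor of degree 27 which its dual map sends to singular points of the sextic, and the duality comes down to the inequality $2\cdot 27>3\cdot 12$. The argument also shows that the sextic is determined by its singular locus.
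\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $X$ is a smooth complex projective curve of genus 2, $J$ is its Jacobian, and $J^1$ is the surface of line bundles of degree 1 on $X$. The effective line bundles form the theta divisor $\Theta\subset J^1$, a copy of $X$, and the system $|3\Theta|$ embeds $J^1$ in $|3\Theta|^*\cong\PP^8$. It goes back to A.~Coble \cite{Cob17} that exactly one cubic hypersurface is singular along this surface. This is the \emph{Coble cubic} $\calC_3$.

A second hypersurface comes from vector bundles. Write $\SU_X(r)$ for the moduli space of semi-stable bundles of rank $r$ on $X$ with trivial determinant. The theta map makes $\SU_X(3)$ a double cover of $|3\Theta|$, and its branch divisor is the \emph{Coble sextic} $\calC_6$. Our purpose is to give a simple proof of the following statement, conjectured by I.~Dolgachev.

\begin{mainthm}
For every $X$, each of the hypersurfaces $\calC_3$ and $\calC_6$ is the dual variety of the other.
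\end{mainthm}

The first proof is due to A.~Ortega \cite{Ort05} and the second to Q.~M.~Nguyen \cite{Ngu04,Ngu07}. Both rely on a Chern class computation showing that the dual variety $\check\calC_3$ is a sextic, and then compare two Heisenberg-invariant sextics. Ortega restricts them to the fixed planes of the Heisenberg group, using Prym varieties and a computer calculation. Nguyen shows that $\calC_3$ contains the span $\PP^4_a$ of each translate of $\Theta$, describes the dual map on $\PP^4_a$ by a family of vector bundles, and deduces that both sextics are singular along a fivefold $\Sigma$ of degree 45. He concludes by a case analysis of their intersection. Later, E.~Rains and S.~Sam \cite{RS16} extended the duality to all characteristics other than 2 through the invariant theory of trivectors.

Our proof is closest to Nguyen's. The spaces $\PP^4_a$, the statements of Proposition \ref{prop:span} and Corollary \ref{cor:image}, and the use of an \'etale cover of degree 16 to compute a degree are taken from \cite{Ngu04}, although we prove what we need directly. The idea of following the dual map into the singular locus of $\calC_6$ already appears in \cite{Ort05}, for the secant lines of $J^1$. What we add is to work on the cubic, where the $\PP^4_a$ sweep out a \emph{divisor} $W$, of degree 27. The equation of $\calC_6$ pulls back under the dual map to a form of degree 12 vanishing twice along $W$. Since $2\cdot27>3\cdot12$, this form vanishes on all of $\calC_3$.

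There are thus no longer two sextics to compare. We do not need the degree of $\check\calC_3$, the Heisenberg group, the local structure of $\SU_X(3)$, or any special linear section of $\calC_6$. Vector bundles enter only to identify the set of singular points of $\calC_6$.

\section{Notation and background}

We regard a point of $|3\Theta|$ both as a divisor on $J^1$ and as the hyperplane of $|3\Theta|^*$ that cuts it out. If $P$ is an equation of $\calC_3$, the \emph{dual map}
\[
\calD:\ \calC_3\dashrightarrow|3\Theta|,\qquad x\mapsto[\partial_0P(x):\dots:\partial_8P(x)],
\]
sends a smooth point to its tangent hyperplane, and $\check\calC_3$ is the closure of the image. For a semi-stable bundle $E$ of degree 0 and rank at most 3, let $D_E$ be its theta divisor, the determinantal divisor supported on
\[
\{L\in J^1 : H^0(X,E\otimes L)\neq0\}.
\]
It is additive on direct sums.

We use the following classical results.
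\begin{enumerate}
\item[(A)] The partial derivatives of $P$ define $J^1$ as a scheme \cite{Cob17,Bar95}; see also \cite{Bea03}.
\item[(B)] The map $\Phi:\SU_X(3)\to|3\Theta|$, $E\mapsto D_E$, is a finite double cover, and its branch divisor $\calC_6$ has degree 6 \cite[Section V]{Las96}.
\item[(C)] The map $F\mapsto D_F$ is an isomorphism $\SU_X(2)\to|2\Theta|$. The singular points of $\SU_X(3)$ are exactly the classes of strictly semi-stable bundles \cite{NR69}.
\item[(D)] (Biduality.) An irreducible hypersurface $Z\subset\PP^n$ is the dual variety of $\check Z$. The closure of a general fiber of its dual map is a linear space of dimension $n-1-\dim\check Z$ \cite[Chapter 1]{GKZ94}.
\end{enumerate}
For the theorem of the square, the seesaw principle and other basic facts on abelian varieties, see \cite{Mum70}.

For $a\in J$, let $L_a$ be the corresponding line bundle on $X$, let $t_a$ be the translation by $a$ on $J^1$, and put $X_a=t_a(\Theta)=t_{-a}^*\Theta$. Define
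\[
\PP^3_a=\{D\in|3\Theta| : D\supset X_a\},\qquad
\PP^4_a=\text{the linear span of $X_a$ in $|3\Theta|^*$}.
\]
Every $a$ can be written as $2b$. By the theorem of the square, $X_{2b}+2t_b^*\Theta\sim3\Theta$, so
\begin{equation}\label{eq:P3}
\PP^3_{2b}=X_{2b}+t_b^*|2\Theta|.
\end{equation}
Hence $\PP^3_a$ has dimension 3. It is the system of hyperplanes containing $\PP^4_a$, which therefore has dimension 4.

\begin{lem}\label{lem:sigma}
The singular locus of $\calC_6$ is $\Sigma=\bigcup_{a\in J}\PP^3_a$. Both $\calC_3$ and $\calC_6$ are reduced and irreducible.
\end{lem}

\begin{proof}
The double cover $\Phi$ is locally given by $t^2=f$, with $f$ a local equation of $\calC_6$. So the singular locus of $\calC_6$ is the image of that of $\SU_X(3)$. The graded bundle of a strictly semi-stable bundle of rank 3 has a summand of rank 1, which we may write as $L_{-2b}$. By (C), the singular points of $\SU_X(3)$ are thus the classes of
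\[
E=L_{-2b}\oplus(F\otimes L_b),\qquad b\in J,\quad F\in\SU_X(2).
\]
For such a bundle $D_E=X_{2b}+t_b^*D_F$. As $F$ varies, these divisors fill $\PP^3_{2b}$, by (C) and \eqref{eq:P3}. This proves the first assertion.

A hypersurface $f_1f_2=0$ in $\PP^8$, with $f_1,f_2$ non-constant, is singular along $f_1=f_2=0$, a set of dimension at least 6. The second assertion follows, since $\dim J^1=2$ and $\dim\Sigma\le5$.
\end{proof}

\section{The degree of $W$}

We now consider the union
\[
W=\bigcup_{a\in J}\PP^4_a\subset|3\Theta|^*.
\]

\begin{prop}\label{prop:degree}
The set $W$ is an irreducible projective variety of dimension 6 and degree 27.
\end{prop}

To prove this we introduce the incidence variety
\[
I=\{(x,b)\in|3\Theta|^*\times J : x\in\PP^4_{2b}\},
\]
whose first projection $\pi$ has image $W$. Using $2b$ in place of $a$ has the advantage of making $I$ a complete intersection. Let $H$ be the hyperplane class of $|3\Theta|^*$. We need two lemmas.

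\begin{lem}\label{lem:432}
The variety $I$ is a $\PP^4$-bundle over $J$, and $\int_I H^6=432$.
\end{lem}

\begin{proof}
Define $u,v:J^1\times J\to J^1$ by $u(z,b)=z-2b$ and $v(z,b)=z+b$. On each $J^1\times\{b\}$, the divisor $u^*\Theta+2v^*\Theta$ restricts to $X_{2b}+2t_b^*\Theta\sim3\Theta$. By the seesaw principle,
\[
\OO(u^*\Theta+2v^*\Theta)\cong\OO_{J^1}(3\Theta)\boxtimes N
\]
for a line bundle $N$ on $J$. Let $\theta$ be the class of the principal polarization of $J$, so that $\theta^2=2$. Restricting to $\{z\}\times J$, we find that $N$ is numerically equivalent to $(-2)^2\theta+2\theta=6\theta$. Hence $N^2=72$.

Let $s$ be an equation of $\Theta$, and let $s_1,\dots,s_4$ be a basis of $H^0(J^1,\OO(2\Theta))$. The four products $\sigma_i=u^*s\cdot v^*s_i$ belong to
\[
H^0(J^1,\OO(3\Theta))\otimes H^0(J,N)=H^0\bigl(|3\Theta|^*\times J,\ \OO(1)\boxtimes N\bigr).
\]
By \eqref{eq:P3}, for every $b\in J$ they restrict to a basis of the linear forms vanishing on $\PP^4_{2b}$. Their common zero scheme is therefore a $\PP^4$-bundle over $J$, namely $I$, and it has class $(H+N)^4$. Thus
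\[
\int_IH^6=H^6\cdot(H+N)^4=\binom42H^8\cdot N^2=6\cdot72=432.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:16}
Outside a subset of $W$ of dimension at most 5, the fibers of $\pi:I\to W$ consist of exactly 16 points.
\end{lem}

\begin{proof}
Let $a\neq a'$. The curves $X_a$ and $X_{a'}$ are irreducible and distinct, and $3\Theta-X_a-X_{a'}\sim X_{-a-a'}$ has a one-dimensional space of sections. So exactly one hyperplane contains both curves. The spaces $\PP^4_a$ and $\PP^4_{a'}$ then span a $\PP^7$, and meet in a line.

As the pair $(a,a')$ varies, these lines cover a set of dimension at most $4+1=5$. Any other point of $W$ lies on $\PP^4_a$ for a unique $a$, and its fiber is given by the 16 solutions of $2b=a$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degree}]
By Lemma \ref{lem:432}, $I$ is projective and irreducible of dimension 6, and $\int_IH^6\ne0$. Its image $W$ is therefore closed and irreducible of dimension 6. By Lemma \ref{lem:16}, $\pi$ has degree 16, so $\deg W=432/16=27$.
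\end{proof}

\section{Two properties of the dual map}

We first show that $W$ lies on the cubic and is sent into $\Sigma$. The next statement is \cite[Proposition 3.1]{Ngu04}, where it is deduced from the degree of the secant variety of $X_a$. We project from a tangent line instead.

\begin{prop}\label{prop:span}
For every $a\in J$, the cubic $\calC_3$ contains $\PP^4_a$.
\end{prop}

\begin{proof}
The line bundle $M=\OO_{X_a}(1)$ has degree $3\Theta^2=6$, so $h^0(M)=5$ and $H^0(M)$ is the space of linear forms on $\PP^4_a$. Let $T$ be the symmetric trilinear form associated with the restriction of $P$ to $\PP^4_a$. We use the same letter for a point and for a vector representing it. Since $\calC_3$ is singular along $X_a$,
\begin{equation}\label{eq:T}
T(q,q,\cdot)=0\qquad\text{for all }q\in X_a.
\end{equation}

Fix $p\in X_a$ and consider the quadratic form $Q_p(x)=T(p,x,x)$. It vanishes on $X_a$ by \eqref{eq:T}. Moreover, \eqref{eq:T} and its derivative at $q=p$ give $T(p,y,\cdot)=0$ for every $y$ on the tangent line to $X_a$ at $p$. So $Q_p$ is a quadratic polynomial in the linear forms vanishing on that line, that is, in the sections of $M(-2p)$.

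The bundle $M(-2p)$ has degree 4. It is base point free and maps $X_a$ onto an irreducible curve spanning $\PP^2$. If $Q_p\neq0$, this curve is a smooth conic, covered twice by $X_a$. The only pencil of degree 2 on $X_a$ is the canonical one, so in that case $M(-2p)\cong\omega_{X_a}^{2}$. This holds for at most finitely many $p$, because the map $p\mapsto\OO_{X_a}(2p)$ is not constant. For all other $p$ we have $T(p,\cdot,\cdot)=0$. These points span $\PP^4_a$, hence $T=0$.
\end{proof}

\begin{cor}\label{cor:image}
The variety $W$ is a prime divisor on $\calC_3$, and $\calD(W\setminus J^1)\subset\Sigma$.
\end{cor}

\begin{proof}
The first claim follows from Propositions \ref{prop:degree} and \ref{prop:span}. Let $x\in\PP^4_a\setminus J^1$. The tangent hyperplane to $\calC_3$ at $x$ contains every linear subspace of $\calC_3$ through $x$. In particular it contains $\PP^4_a$, which means that $\calD(x)\in\PP^3_a\subset\Sigma$.
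\end{proof}

The second property is that $\calD$ is generically finite. The argument is a standard one for maps defined by quadrics.

\begin{prop}\label{prop:hypersurface}
The dual variety $\check\calC_3$ has dimension 7.
\end{prop}

\begin{proof}
Suppose not. By (D), a general point $x\in\calC_3\setminus J^1$ lies on a line $\ell\subset\calC_3$ along which $\calD$ is constant. The restrictions to $\ell$ of the nine partial derivatives of $P$ then span a one-dimensional space of binary quadratic forms. By (A), the scheme $\ell\cap J^1$ has length 2, so $\ell$ is a secant or a tangent line of $J^1$. But the secant and tangent lines of a smooth surface cover a set of dimension at most 5, whereas $\dim\calC_3=7$.
\end{proof}

\section{Proof of the duality and a characterization of the sextic}

\begin{thm}\label{thm:duality}
For every $X$, each of the hypersurfaces $\calC_3$ and $\calC_6$ is the dual variety of the other.
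\end{thm}

We isolate the main step, which uses nothing about $\calC_6$ beyond its degree and its singular points.

\begin{lem}\label{lem:bezout}
Let $S$ be a sextic form on $|3\Theta|$ that vanishes on $\Sigma$ together with its partial derivatives. Then $S$ vanishes on $\check\calC_3$.
\end{lem}

\begin{proof}
We must show that the form of degree 12
\[
G=S(\partial_0P,\dots,\partial_8P)
\]
vanishes on $\calC_3$. If it does not, then by B\'ezout's theorem it cuts out on the irreducible cubic $\calC_3$ an effective divisor $Z$ of degree $3\cdot12=36$.

By Corollary \ref{cor:image} and the chain rule, $G$ and all its partial derivatives vanish on $W$. At a general point of $W$, both $W$ and $\calC_3$ are smooth. Near such a point, write $G=wg$ on $\calC_3$, where $w$ is a local equation of $W$. Along $W$ we have $0=dG=g\,dw$, so $g$ vanishes on $W$ as well. Hence $Z\geq2W$, and Proposition \ref{prop:degree} gives
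\[
36=\deg Z\geq2\deg W=54,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:duality}]
By Lemma \ref{lem:sigma}, we may apply Lemma \ref{lem:bezout} to an equation of $\calC_6$, and we obtain $\check\calC_3\subset\calC_6$. Both varieties have dimension 7 (Proposition \ref{prop:hypersurface}), and $\calC_6$ is reduced and irreducible (Lemma \ref{lem:sigma}). Therefore $\check\calC_3=\calC_6$, and $\check\calC_6=\calC_3$ by (D).
\end{proof}

The proof also yields a description of the sextic parallel to Coble's description of the cubic.

\begin{cor}
The Coble sextic is the only sextic hypersurface in $|3\Theta|$ that is singular at every divisor containing a translate of $\Theta$.
\end{cor}

\begin{proof}
These divisors are the points of $\Sigma$. By Lemma \ref{lem:bezout} and Theorem \ref{thm:duality}, a sextic singular along $\Sigma$ contains $\calC_6$, and so is equal to it.
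\end{proof}

\begin{rmk}
The duality recovers $J^1$ from the double cover $\Phi$, as the singular locus of the dual of the branch divisor. This is how Nguyen proves that $\SU_X(3)$ determines $X$ \cite[Corollary 5.3]{Ngu04}. For more on the intersections of the spaces $\PP^4_a$, and their relation to the generalized Kummer fourfold of $J$, see \cite{ABGR25}.
\end{rmk}

\end{document}
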